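\documentclass[11pt, leqno]{amsart}
\usepackage[hmarginratio={1:1}, vmarginratio={1:1}, heightrounded]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\e}{\mathcal E}
\newcommand{\h}{\mathcal H}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\g}{\underline g_{s,d}}
\newcommand{\G}{\overline g_{s,d}}
\newcommand{\fun}{g_{s,d}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\begin{document}
\title{Riesz energy on self-similar sets via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Reznikov and Vlasiuk on the minimal $N$-point Riesz $s$-energy of a self-similar set of dimension $d<s$. Adding a suitable multiple of $N^2$ to the minimal energy turns the approximate self-similarity of the problem into an inequality with no error term. For equal contraction ratios, this inequality alone shows that the normalized energy is asymptotically a continuous periodic function of $\log N$. We also recover the limit distribution of the best configurations and the explicit criterion for nonexistence of the asymptotics. Finally, we prove that for equal ratios the asymptotics never exists when $s>3d$.
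\end{abstract}
\maketitle

\section{Introduction}
The discrete minimal energy problem asks how $N$ mutually repelling particles arrange themselves on an infinite compact set $A\subset\mathbb R^p$. For the Riesz kernel with exponent $s>0$, the energy of a configuration $\omega_N=\{\bs x_1,\dots,\bs x_N\}$ and the minimal energy of $A$ are
\[
 E_s(\omega_N):=\sum_{i\neq j}|\bs x_i-\bs x_j|^{-s},\qquad
 \e_s(A,N):=\min_{\omega_N\subset A}E_s(\omega_N).
\]
We put $\e_s(A,0)=\e_s(A,1)=0$. Throughout the paper $s$ is larger than the Hausdorff dimension $d$ of $A$. In this range the quantities of interest are
\[
 \g(A):=\liminf_{N\to\infty}\frac{\e_s(A,N)}{N^{1+s/d}},\qquad
 \G(A):=\limsup_{N\to\infty}\frac{\e_s(A,N)}{N^{1+s/d}},
\]
together with the weak$^*$ limits of the empirical measures $\nu_N:=\frac1N\sum_i\delta_{\bs x_i}$.

On rectifiable sets $\g(A)$ and $\G(A)$ agree, but on fractals they need not. For a set made of $M$ disjoint similar copies of itself, all of the same size, Reznikov and Vlasiuk \cite{RV} proved that the normalized energy converges whenever the fractional part of $\log_M N$ does, and that the limit depends continuously on this fractional part. They also gave an explicit range of $s$ in which $\g(A)<\G(A)$, and a direct proof that configurations attaining $\g(A)$ are equidistributed.

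Our purpose is to prove all of these results more simply. The main observation is that, for the right constant $c$, the function $\e_s(A,N)+cN^2$ satisfies an exact subadditivity relation. After rescaling, this relation takes the form of Jensen's inequality. With equal arguments it says that the rescaled energies decrease, so they converge. With unequal arguments it says that their limit has no jumps. The same limit function gives a new result: $\g(A)<\G(A)$ for all $s>3d$, whatever the geometry of the set.

Section~\ref{sec:prereqs} fixes the notation, and Section~\ref{sec:prior} recalls the earlier theorems and the methods behind them. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Self-similarity and separation}\label{sec:prereqs}
A \emph{similitude} with ratio $r\in(0,1)$ is a map of $\mathbb R^p$ to itself that multiplies all distances by $r$. We work with the same class of sets as \cite{RV}.

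\begin{definition}
A nonempty compact set $A\subset\mathbb R^p$ is a \emph{self-similar fractal} if it is the disjoint union of the sets $A_m:=\psi_m(A)$, $1\leq m\leq M$, where $M\geq2$ and $\psi_m$ is a similitude with ratio $r_m$.
\end{definition}

For such a set we write
\[
 D:=\diam A,\qquad \sigma:=\min_{m\neq m'}\dist(A_m,A_{m'})>0.
\]
The open $\sigma/2$-neighborhood of $A$ is mapped by the $\psi_m$ onto disjoint subsets of itself, so the open set condition holds automatically. By the theorem of Moran and Hutchinson \cite{Moran,Hutchinson}, the dimension $d$ of $A$ solves $\sum_m r_m^d=1$, and the Hausdorff measure satisfies $0<\h_d(A)<\infty$. This is the only result on fractals that we quote in the proofs. Put
\[
 t:=s/d>1,\qquad q_m:=r_m^d,\qquad h_d:=\frac{\h_d(\cdot\cap A)}{\h_d(A)},
\]
so that $\sum_m q_m=1$ and $r_m^{-s}=q_m^{-t}$.

A word $w=m_1\dots m_k$ determines the \emph{cell} $A_w:=\psi_{m_1}\circ\dots\circ\psi_{m_k}(A)$ and the weight $q_w:=q_{m_1}\cdots q_{m_k}$. The cell is similar to $A$ with ratio $q_w^{1/d}$, and $h_d(A_w)=q_w$. A \emph{partition} is a finite set $W$ of words whose cells are disjoint and cover $A$; then $\sum_{w\in W}q_w=1$. For example, the words of length $k$ form a partition, denoted by $W_k$.

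\section{Overview of prior results}\label{sec:prior}
If $A$ is a Lipschitz image of a compact subset of $\mathbb R^d$ and $\h_d(A)>0$, then $\g(A)=\G(A)$ and the minimizers are equidistributed with respect to $\h_d$ \cite{HS,BHS08}. The first energy counterexamples among fractals are due to Borodachov, Hardin and Saff \cite[Proposition 2.6]{BHS07}. By comparison with best packing, they showed that $\g(A)<\G(A)$ for equal contraction ratios and all sufficiently large $s$. Packing on self-similar sets had been analyzed earlier by Lalley \cite{Lalley}, using renewal theory.

The following statement collects Theorems 4.1--4.4 and Corollary 4.5 of \cite{RV}. Its first part was originally obtained, in greater generality, by Borodachov \cite{Borodachov}.

\begin{thm}[\cite{RV}]\label{thm:RV}
Let $A$ be a self-similar fractal and $s>d$.
\begin{enumerate}
\item If $E_s(\omega_N)/N^{1+s/d}\to\g(A)$ along a sequence of configurations in $A$, then their empirical measures converge weak$^*$ to $h_d$.
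\end{enumerate}
Suppose in addition that $r_1=\dots=r_M=r$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The ratio $\e_s(A,N)/N^{1+s/d}$ converges along $N=M^kn$ for each $n$. More generally, it converges along every sequence for which the fractional parts $\{\log_MN\}$ tend to some $\theta\in[0,1]$. The limit depends only on $\theta$ and is continuous in $\theta$.
\item Let $\diam A=1$ and $R:=\frac r\sigma(1+r^d)^{1/d}<1$. Then $0<\g(A)<\G(A)<\infty$ for $s\geq\max\{2d,\log_{1/R}[2M(M+1)]\}$.
\item For the ternary Cantor set, $0<\g(A)<\G(A)<\infty$ for $s>3d$.
\end{enumerate}
\end{thm}

In \cite{RV} the normalization $\diam A=1$ in (3) is made at the start of the proof. We include it in the statement because $R$ is not invariant under dilations.

The proof of (2) in \cite{RV} has several stages. A gluing estimate is iterated to handle the sequences $M^kn$. The regularity of $\h_d$ on $A$ supplies the bound $\e_s(A,N+1)\leq\e_s(A,N)+CN^{s/d}$, which leads to a perturbation lemma. A general sequence is then trapped between two geometric ones.

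Anderson and Reznikov \cite{AR} later proved convergence along geometric subsequences when the ratios are integer powers of one number, a case we do not pursue. They use the same bound for adding a point, together with the discrete renewal theorem. They also obtain $\g(A)<\G(A)$ for these sets when $s$ is large enough, with no explicit threshold.

\section{Main results}\label{sec:main}
We begin with part (1) of Theorem~\ref{thm:RV}. As in \cite{RV}, the proof rests on the strict convexity of $u^{1+s/d}$. We treat all the cells of one generation at once, which removes the passage to cluster points, the Lagrange multipliers and the recursion.

\begin{theorem}\label{thm:weakstar}
Let $A$ be a self-similar fractal and $s>d$. Suppose that $\mathfrak N\subset\mathbb N$ is infinite and that configurations $\omega_N\subset A$, $N\in\mathfrak N$, satisfy $E_s(\omega_N)/N^{1+s/d}\to\g(A)$. Then $\nu_N\to h_d$ weak$^*$ along $\mathfrak N$.
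\end{theorem}

The central result is part (2), which we state as a single asymptotic formula.

\begin{theorem}\label{thm:periodic}
Let $A$ be a self-similar fractal with $M$ equal contraction ratios, and let $s>d$. There is a continuous $1$-periodic function $\fun$ on $\mathbb R$ such that
\begin{equation}\label{eq:periodic}
 \frac{\e_s(A,N)}{N^{1+s/d}}=\fun(\log_MN)+o(1),\qquad N\to\infty.
\end{equation}
In particular, the left-hand side tends to $\fun(\theta)$ along every sequence with $\{\log_MN\}\to\theta\in[0,1]$, and $\g(A)=\min\fun$, $\G(A)=\max\fun$.
\end{theorem}

Its proof uses nothing except Lemma~\ref{lem:glue} below. It needs no regularity of $\h_d$, no bound for adding a point, no perturbation lemma and no renewal theory, and the sequences $M^kn$ require no separate treatment.

The last theorem gives two conditions under which $\fun$ is not constant.

\begin{theorem}\label{thm:nonexist}
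Let $A$ be a self-similar fractal with $M$ contraction ratios equal to $r$, and put $R:=\frac{rD}{\sigma}(1+r^d)^{1/d}$. Then $0<\g(A)<\G(A)<\infty$ in each of the following cases:
\begin{enumerate}
\item[(a)] $s\geq2d$ and $M(M+1)R^s<1$;
\item[(b)] $s>3d$.
\end{enumerate}
\end{theorem}

The hypotheses of Theorem~\ref{thm:RV}(3) give $M(M+1)R^s\leq1/2$, so that statement is contained in (a). Case (b) contains Theorem~\ref{thm:RV}(4) and extends it from the Cantor set to every fractal with equal ratios. We have not found (b) in the literature. We do not know whether $\g(A)<\G(A)$ always holds for such fractals when $d<s\leq3d$.

\section{Proofs}\label{sec:proofs}
We abbreviate $\e(n):=\e_s(A,n)$. Since $t>1$, the number $\rho:=\sum_mq_m^t$ is less than $1$. Define
\[
 c:=\frac{\rho\,\sigma^{-s}}{1-\rho},\qquad
 F(x):=\e(\lceil x\rceil)+c\lceil x\rceil^2,\quad x>0.
\]
The starting point of the next lemma is the gluing estimate \eqref{eq:rawglue}, which appears in \cite{RV} and \cite[Lemma 5.1]{AR}. The constant $c$ is chosen to absorb its error term, a device familiar from the study of nearly subadditive sequences.

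\begin{lemma}\label{lem:glue}
The function $F$ is nondecreasing, and for all $x_1,\dots,x_M>0$,
\begin{equation}\label{eq:glue}
 F(x_1+\dots+x_M)\leq\sum_{m=1}^Mq_m^{-t}F(x_m).
\end{equation}
\end{lemma}
\begin{proof}
Removing a point does not increase the energy, so $F$ is nondecreasing. It therefore suffices to prove \eqref{eq:glue} with the integers $n_m=\lceil x_m\rceil$ in place of $x_m$. Let $n=\sum_m n_m$. Placing in each $A_m$ the image under $\psi_m$ of an $n_m$-point minimizer gives
\begin{equation}\label{eq:rawglue}
 \e(n)\leq\sum_mq_m^{-t}\e(n_m)+\sigma^{-s}n^2.
\end{equation}
Add $cn^2$ to both sides. Since $\sigma^{-s}+c=c/\rho$, it remains to observe that $n^2/\rho\leq\sum_mq_m^{-t}n_m^2$ by the Cauchy--Schwarz inequality.
\end{proof}

Lower bounds come from discarding the interactions between different cells. If $W$ is a partition, $\omega_N\subset A$, and $N_w:=\#(\omega_N\cap A_w)$, then
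\begin{equation}\label{eq:split}
 E_s(\omega_N)\geq\sum_{w\in W}q_w^{-t}\e(N_w).
\end{equation}
Also, no distance in $A$ exceeds $D$, so
\begin{equation}\label{eq:trivial}
 \e(n)\geq D^{-s}n(n-1)\geq2D^{-s}(n-1),\qquad n=0,1,2,\dots
\end{equation}
The following bounds are standard. We prove them to keep the paper self-contained.

\begin{lemma}\label{lem:bounds}
For every self-similar fractal, $0<\g(A)\leq\G(A)<\infty$.
\end{lemma}
\begin{proof}
Let $q=\min_m q_m$, $Q=\max_m q_m$ and $K=cq^{-1-t}$. The bound $F(x)\leq Kx^{1+t}$ holds on $[q,1]$, where $F=c$. If it holds on $[q,X]$ with $X\geq1$, then \eqref{eq:glue} with $x_m=q_mx$ extends it to $[q,X/Q]$. Hence it holds for all $x\geq q$, and $\G(A)\leq K$.

Now let $N>2/q$ and $\varepsilon=2/(qN)$. Starting from $A$, keep splitting every cell of weight greater than $\varepsilon$ into its $M$ subcells. This ends with a partition $W$ in which $q\varepsilon<q_w\leq\varepsilon$, so $\#W<N/2$. Applying \eqref{eq:split} to a minimizer and then using \eqref{eq:trivial}, we get
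\[
 \e(N)\geq 2D^{-s}\varepsilon^{-t}(N-\#W)\geq D^{-s}(q/2)^tN^{1+t}.\qedhere
\]
\end{proof}

We shall twice use the strict convexity of $u^{1+t}$, in the form
\begin{equation}\label{eq:taylor}
 u^{1+t}\geq x^{1+t}+(1+t)x^t(u-x)+\max(u,x)^{t-1}(u-x)^2,\qquad u\geq0,\ x>0.
\end{equation}
Indeed, the remainder in Taylor's formula is $(u-x)^2$ times
\[
 t(t+1)\int_0^1(1-\tau)\bigl((1-\tau)x+\tau u\bigr)^{t-1}\,d\tau.
\]
Dropping either term of the inner sum shows that this factor is at least $u^{t-1}$ and at least $tx^{t-1}$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:weakstar}}]
By Lemma~\ref{lem:bounds}, $0<\g(A)<\infty$. Fix $k$ and $0<a<\g(A)$. There is a constant $b$ such that $\e(n)\geq an^{1+t}-b$ for all $n\geq0$. Put $u_w:=\nu_N(A_w)/q_w$ for $w\in W_k$, so that $\sum_w q_wu_w=\sum_w q_w=1$. By \eqref{eq:split}, followed by \eqref{eq:taylor} with $x=1$,
\[
 \frac{E_s(\omega_N)}{N^{1+t}}\geq a\sum_{w\in W_k}q_wu_w^{1+t}-o(1)
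 \geq a+a\sum_{w\in W_k}q_w(u_w-1)^2-o(1).
\]
Letting $N\to\infty$ in $\mathfrak N$ and then $a\uparrow\g(A)$, we find that $u_w\to1$. Thus $\nu_N(A_w)\to h_d(A_w)$ for every cell. The diameters of the cells in $W_k$ tend to zero uniformly as $k\to\infty$, so every $f\in C(A)$ is a uniform limit of linear combinations of indicators of cells. Hence $\int f\,d\nu_N\to\int f\,dh_d$.
\end{proof}

From now on the contraction ratios are equal, so $q_m=1/M$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:periodic}}]
For $k\geq0$ consider the positive nondecreasing functions
\[
 \Phi_k(x):=M^{-k(1+t)}F(M^kx),\qquad x>0.
\]
Inequality \eqref{eq:glue}, applied to the numbers $M^kx_m$, reads
\begin{equation}\label{eq:jensen}
 \Phi_{k+1}\Bigl(\frac{x_1+\dots+x_M}{M}\Bigr)\leq\frac{\Phi_k(x_1)+\dots+\Phi_k(x_M)}{M}.
\end{equation}

Taking all $x_m$ equal gives $\Phi_{k+1}\leq\Phi_k$. Hence $\Phi_k$ decreases pointwise to a nondecreasing function $\Phi$. Since $\Phi_k(Mx)=M^{1+t}\Phi_{k+1}(x)$, we have $\Phi(Mx)=M^{1+t}\Phi(x)$.

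Next take $x_1=x-\delta$ and $x_2=\dots=x_M=x+2\delta$, whose mean is larger than $x$. Letting $k\to\infty$ and then $\delta\downarrow0$ in \eqref{eq:jensen}, we obtain for the one-sided limits
\[
 \Phi(x+)\leq\tfrac1M\,\Phi(x-)+\bigl(1-\tfrac1M\bigr)\Phi(x+).
\]
Thus $\Phi(x+)\leq\Phi(x-)$, and $\Phi$ is continuous. Consequently the formula
\begin{equation}\label{eq:defg}
 \fun(\log_Mx):=\Phi(x)/x^{1+t}
\end{equation}
defines a continuous $1$-periodic function.

Monotone functions that converge pointwise to a continuous function on a compact interval converge uniformly. This is P\'olya's classical observation, proved by comparing values on a fine finite grid. So $\Phi_k\to\Phi$ uniformly on $[1,M]$. Writing $N=M^kx$ with $1\leq x<M$, we conclude that
\[
 \frac{\e(N)}{N^{1+t}}-\fun(\log_MN)=\frac{\Phi_k(x)-\Phi(x)}{x^{1+t}}-cN^{1-t}\longrightarrow0,
\]
which is \eqref{eq:periodic}. The remaining assertions follow, since each value $\fun(\theta)$ is the limit along $N=\lceil M^{k+\theta}\rceil$.
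\end{proof}

For the last theorem we need lower bounds on $\Phi$ between the integers.

\begin{lemma}\label{lem:affine}
If $\ell$ is an affine function with $\e(n)\geq\ell(n)$ for all integers $n\geq0$, then $\Phi(x)\geq\ell(x)$ for all real $x>0$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:split} with $W=W_k$ to a minimizer with $N=\lceil M^kx\rceil$ points:
\[
 \Phi_k(x)\geq\frac{\e(N)}{M^{k(1+t)}}\geq\frac1{M^k}\sum_{w\in W_k}\ell(N_w)=\ell\Bigl(\frac N{M^k}\Bigr).
\]
Now let $k\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:nonexist}}]
In view of Lemma~\ref{lem:bounds}, only the inequality $\g(A)<\G(A)$ needs proof.

(a) Following \cite{RV}, we compare cardinalities of the form $M^k$ and $M^k(1+1/M)$; that is, we evaluate \eqref{eq:defg} at $x=1$ and at $x=1+1/M=1+r^d$. Since $t\geq2$, we have $\rho=Mr^s=M^{1-t}\leq1/2$, and so
\[
 \g(A)\leq\Phi(1)\leq F(1)=c\leq2M(r/\sigma)^s.
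\]
By \eqref{eq:trivial} and Lemma~\ref{lem:affine}, $\Phi(x)\geq2D^{-s}(x-1)$. Therefore
\[
 \G(A)\geq\frac{\Phi(1+1/M)}{(1+1/M)^{1+t}}\geq\frac{2D^{-s}}{(M+1)(1+r^d)^{s/d}}.
\]
Dividing gives $\g(A)/\G(A)\leq M(M+1)R^s<1$.

(b) Suppose that $\g(A)=\G(A)=C>0$. Then $\Phi(x)=Cx^{1+t}$ by \eqref{eq:defg}, and $\Phi\leq\Phi_0=F$ gives
\[
 \e(n)\geq Cn^{1+t}-cn^2,\qquad n=0,1,2,\dots
\]
Since $t>3$, we can choose $x\in\mathbb N+\frac12$ so large that $\frac C4y^{t-1}\geq cy^2+1$ for all $y\geq x$. Let $\ell$ be the tangent line to $\Phi$ at $x$, raised by $1$. Every integer $n\geq0$ satisfies $|n-x|\geq\frac12$, so \eqref{eq:taylor} yields, with $y=\max(n,x)$,
\[
 \e(n)-\ell(n)\geq\tfrac C4y^{t-1}-cn^2-1\geq0.
\]
Lemma~\ref{lem:affine} now gives $\Phi(x)\geq\ell(x)=\Phi(x)+1$, a contradiction.
\end{proof}

\end{document}
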